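\documentclass[epj]{svjour}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cR}{{\cal R}}
\newcommand{\arccot}{\operatorname{arccot}}

\begin{document}

\title{Counting quark and meson degrees of freedom in a near-threshold resonance at finite range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
We study one $S$-wave meson channel coupled to $N$ bare quark states by forces of finite range, without a low-energy expansion. The direct meson interaction may be nonlocal, and only its depth is restricted. We derive an exact inequality which bounds $N$ from below in terms of any set of $t$-matrix poles. It implies that a disc around the threshold contains at most $2N+1$ poles, whatever the bare masses and form factors, and we find the optimal radius of this disc. If $2N+1$ poles lie well inside it, the direct interaction has a shallow pole of its own and the $t$-matrix has at least $N$ near-threshold zeros. We also find the exact interval of quark probabilities allowed by a given residue and a given upper limit on the bare masses. Consequences for production reactions and lattice QCD are discussed.
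}

\maketitle

\section{Introduction}

Many exotic hadrons lie close to a two-hadron $S$-wave threshold. The $X(3872)$ \cite{Belle} and the $T_{cc}^+$ \cite{LHCb} are the extreme cases (for reviews, see Refs.~\cite{RMP,KHreview}). For such a state one would like to learn from the data how many compact quark configurations take part, what weight they carry, and whether the force between the mesons matters.

Two tools are in common use. Weinberg's relations \cite{Weinberg}, extended to the continuum in Ref.~\cite{evidence}, estimate the quark probability $Z$. Morgan's rule \cite{Morgan} associates one nearby pole with a molecule and two with a quark state. Baru, Hanhart, Kalashnikova, Kudryavtsev, and Nefediev \cite{BHKKN} added a third possibility. For one bare state and a direct interaction in the scattering-length approximation, they found that a weakly coupled quark state and a potential pole together give three nearby poles and a Castillejo--Dalitz--Dyson zero \cite{CDD} of the $t$-matrix.

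Their parameterisation was extended to several channels and bare states in Refs.~\cite{HKN,Guo16}. Kang and Oller \cite{KO} showed that a nearby zero can also occur with only two nearby poles; its effects were studied further in Refs.~\cite{KamiyaHyodo,LiWu26}. Range corrections to $Z$ have been obtained from a separable ansatz without zeros \cite{LGPW} and estimated from models and power counting \cite{range}. The exact results known to us are of a more limited kind. The residue fixes the probability outside the range of the force \cite{Bruns}, which bounds $Z$ from above. The effective range is positive for certain local potentials \cite{positive}. Resonance estimates are available for local potentials without bare states \cite{Korotyaev}. Levinson's theorem counts bare states but needs the phase shift at infinite energy \cite{VAA,LiWu22}. These results do not say how close to the threshold a given number of poles must be to require a given number of quark states.

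In this paper we answer that question, with optimal constants, for forces of finite range. We then show that the three-pole scenario of Ref.~\cite{BHKKN} is the case $N=1$ of an exact statement about $2N+1$ poles. We also replace the formula for $Z$ by a two-sided bound that cannot be improved. The tools are classical: the $R$-function \cite{WE}, the representation of the $S$-matrix by its poles \cite{Hu}, and the min--max principle.

\section{General formalism}

We set $2\mu=1$, where $\mu$ is the reduced mass, so that $E=k^2$. A state $\psi=(c,u)$ consists of the amplitudes $c\in\mathbb{C}^N$ of the bare states and the radial meson wave function $u(r)$, with $u(0)=0$. It obeys
\be
\begin{aligned}
H_qc+F^\dagger u&=Ec,\\
-u''+Vu+Fc&=Eu,
\end{aligned}
\label{system}
\ee
where $H_q$ is a Hermitian matrix and $Fc=\sum_ic_if_i(r)$. All interactions vanish for $r>R$. The form factors $f_i$ are arbitrary square-integrable functions. The direct interaction $V$ is a bounded Hermitian operator on $L^2(0,R)$, local or not, subject to
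\be
V\ge-V_0,\qquad V_0\ge0,\qquad \lambda\equiv\frac{\pi^2}{R^2}-V_0>0.
\label{class}
\ee
A square well first binds at the depth $V_c=\pi^2/(4R^2)$. Thus Eq.~(\ref{class}) admits any depth below $4V_c$ and any amount of repulsion. We shall see that pole counting fails if it is dropped.

From now on norms and scalar products refer to $0<r<R$. The energy in this region is
\be
\begin{aligned}
a[\psi]&=\langle c,H_qc\rangle+2\,{\rm Re}\langle u,Fc\rangle+h[u],\\
h[u]&=\|u'\|^2+\langle u,Vu\rangle .
\end{aligned}
\ee
This form describes the problem (\ref{system}) with $u'(R)=0$, whose spectrum is discrete. In each eigenspace we choose an orthonormal basis in which at most one vector has $u(R)\ne0$. These vectors $\psi_n$ have energies $e_1<e_2<\ldots$ and boundary values $g_n$. The remaining levels have $u(R)=u'(R)=0$. They are invisible in scattering, and we call them decoupled.

The $R$-function \cite{WE} and its inverse are
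\be
\cR(E)=\sum_n\frac{|g_n|^2}{e_n-E},\qquad L(E)=\frac1{\cR(E)}.
\label{Rf}
\ee
The series converges locally uniformly because $|u(R)|^2\le R\|u'\|^2$. The vector $\psi_E=L\sum_ng_n^*\psi_n/(e_n-E)$ solves Eq.~(\ref{system}) with $u(R)=1$ and $u'(R)=L$. For real $E$ its squared norm is
\be
I(E)\equiv-\frac{dL}{dE}=x+z,\quad x=\|u\|^2,\quad z=\|c\|^2.
\label{I}
\ee

Matching to free waves gives $L=k\cot(\delta+kR)$ and
\be
t(k)\propto\frac{e^{2i\delta}-1}{2ik}
=e^{-ikR}\,\frac{\cos kR-L\,k^{-1}\sin kR}{L-ik}.
\label{t}
\ee
The poles $k_j$ of $t$ are the zeros of $L(k^2)-ik$, counted with multiplicity. They are symmetric under $k\to-k^*$. Since ${\rm Im}\,L$ and ${\rm Im}\,E$ have opposite signs, poles off the imaginary axis lie in the open lower half-plane. For $|k|R<\pi$ the zeros of $t$ are the solutions of $L=k\cot kR$.

Let $L_V$ be the function $L$ of the direct interaction alone. For $E<\lambda$ the form $h[u]-E\|u\|^2$ is positive definite on functions with $u(R)=0$. Hence the solution of the Schr\"odinger equation minimises it at fixed $u(R)$:
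\be
L_V(E)=\min_{u(R)=1}\left(h[u]-E\|u\|^2\right),\qquad E<\lambda.
\label{var}
\ee
It follows that $L_V$ is finite, decreasing, and concave for $E<\lambda$, and that
\be
L_V(E)\ge L_0(E)=q\cot qR,\qquad q^2=E+V_0.
\label{L0}
\ee
Here $L_0$, and below $h_0$, refer to the square well $V=-V_0$.

To obtain simple estimates we fix two momenta such that
\be
0<\beta\le\Lambda_0<\sqrt\lambda,\qquad L_0(\Lambda_0^2)\ge-\Lambda_0^2/\beta.
\label{beta}
\ee
They depend only on $R$ and $V_0$. For $V_0\le V_c$ one may take $\beta=\Lambda_0=3/(2R)$, since then $RL_0(\Lambda_0^2)>-1.49$.

\section{Weinberg formulae at finite range}
\label{Zsec}

Let $M$ be an upper limit on the bare energies, $H_q\le M$, and consider $\psi_E$ at real $E$. Multiply the two equations (\ref{system}) by $c^\dagger$ and $u^*$, integrate the second one, and subtract. The form factors cancel, leaving
\be
h[u]-Ex-L=\langle c,(H_q-E)c\rangle\le(M-E)z.
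\label{virial}
\ee
By Eqs.~(\ref{var}) and (\ref{L0}), $h[u]\ge L_0(E')+E'x$ for every $E'<\lambda$. Substituting $x=I-z$, we find that $0\le z\le I$ and
\be
(E'+M-2E)\,z\ge(E'-E)\,I+L_0(E')-L
\label{zbound}
\ee
for all $E'<\lambda$. Both $L$ and $I$ are on-shell quantities.

No further restriction on $z$ follows from $L$ and $I$. Indeed, let $0<z<I$ satisfy Eq.~(\ref{zbound}) strictly. The function $-dL_0/dE'$ takes all positive values, so we can choose $E'$ where it equals $x=I-z$. The square-well solution at this energy with $u(R)=1$ has $\|u\|^2=x$ and $h_0[u]=L_0(E')+E'x$. Modify it smoothly in a thin layer at $r=R$ so that $u'(R)=L$, and restore the norm by a small change in the interior. The change in $h_0[u]$ can be made arbitrarily small. Now take $N=1$, $V=-V_0$, $c=\sqrt z$, and
\be
\begin{aligned}
f&=\left[u''+(V_0+E)u\right]/\sqrt z,\\
H_q&=E+\left(h_0[u]-Ex-L\right)/z.
\end{aligned}
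\label{inverse}
\ee
Then $(c,u)$ solves Eq.~(\ref{system}) with the prescribed $L$, $I$, and $z$, and $H_q<M$ by Eq.~(\ref{zbound}).\footnote{A decoupled level at the same energy requires $L=L_0(E)$. In that case one makes the well slightly shallower.} Thus Eq.~(\ref{zbound}) gives the exact allowed interval, up to its end points.

For a bound state, $E=-\kappa^2$ and $L=-\kappa$. The normalised wave function equals $Ce^{-\kappa r}$ for $r>R$, where $C^2$ is fixed by the residue of $t$. Weinberg's estimate of $1-Z$ is $X_W=C^2/(2\kappa)$, while the probability of $r>R$ is \cite{Bruns}
\be
X_R=X_We^{-2\kappa R}=\frac1{1+2\kappa I}.
\label{XR}
\ee
Since $Z=2\kappa X_Rz$, the exact interval is given by $0\le Z\le1-X_R$ and
\be
\begin{split}
(E'+M+2\kappa^2)Z\ge{}&(E'+\kappa^2)(1-X_R)\\
&+2\kappa X_R\left[L_0(E')+\kappa\right]
\end{split}
\label{Zexact}
\ee
for all $E'<\lambda$. For $M\ge-\kappa^2$, the single choice $E'=\Lambda_0^2$ yields
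\be
\frac{1-(1+2\kappa/\beta)X_R}{1+\eta}\le Z\le1-X_R,
\label{Zsimple}
\ee
where $\eta=(M+\kappa^2)/(\Lambda_0^2+\kappa^2)$. In particular, for $V_0\le V_c$ and $\Lambda_0=3/(2R)$,
\be
\frac{1-X_W}{1+\eta}\le Z\le1-X_We^{-2\kappa R}.
\label{ZW}
\ee

Nothing has been assumed about $N$, the strength of the coupling, or the zeros of $t$. The amplitude of Ref.~\cite{BHKKN} corresponds to $R\to0$ and
\be
L(E)=-\gamma\,\frac{E-E_f}{E-E_C},
\label{LB}
\ee
where $\gamma$ is the inverse scattering length of $V$ and $E_C$ is the zero. If $MR^2\to0$, the interval (\ref{ZW}) shrinks to the value found there,
\be
\frac Z{1-Z}=\frac{2\kappa^2}{\kappa^2+E_C}\left(1-\frac\gamma\kappa\right).
\ee
The condition on $M$ matters. Without it, Eq.~(\ref{inverse}) realises every $Z$ between $0$ and $1-X_R$, however weak the binding.

In the continuum, the spectral density of the bare states \cite{evidence} is $w(E)=z\sin^2\Theta/(\pi k)$, with $\Theta=\delta+kR$. Its exact interval is therefore given by
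\be
\begin{gathered}
0\le w\le w_R\equiv\frac1\pi\left(\frac{d\Theta}{dE}-\frac{\sin2\Theta}{4E}\right),\\
\begin{aligned}
(E'+M-2E)\,w\ge{}&(E'-E)\,w_R\\
&+\frac{\sin^2\Theta}{\pi k}\left[L_0(E')-L(E)\right].
\end{aligned}
\end{gathered}
\label{wbound}
\ee
The positivity of $w_R$ is Wigner's causality bound \cite{Wigner}.

\section{Pole counting}
\label{count}

Fix a momentum $\Lambda$ with $0<\Lambda^2<\lambda$, and assign to a pole at $k$ the angle
\be
\theta(k;\Lambda)=\frac\pi2+\frac12\,{\rm Arg}\,\frac{\Lambda+k}{\Lambda-k},
\label{theta}
\ee
with the principal value of the argument. This function is continuous away from the real half-lines $|k|\ge\Lambda$, and $0<\theta<\pi$. A bound state has $\theta>\pi/2$. The tangent of the argument in Eq.~(\ref{theta}) is $2\Lambda\,{\rm Im}\,k/(\Lambda^2-|k|^2)$, so that
\be
\theta(k;\Lambda)\ge\arctan\frac\Lambda K\ge\frac\pi2-\frac K\Lambda,\qquad |k|\le K<\Lambda.
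\label{disc}
\ee

We also define
\be
\varphi(E)=\pi n(E)+\arctan\left[\Lambda\cR(E)\right],
\label{phi}
\ee
where $n(E)$ counts the levels $e_n<E$. This function extends continuously across the levels, increases from $\varphi(-\infty)=0$, and satisfies $\Lambda\cot\varphi=L$. The value $\Theta(\Lambda)=\varphi(\Lambda^2)$ fixes the branch of $\delta(\Lambda)+\Lambda R$. Bound states occur where the increasing function
\be
\varphi(E)-\arctan\left(\sqrt{-E}/\Lambda\right),\qquad E<0,
\label{bs}
\ee
equals $\pi/2,3\pi/2,\ldots$ There are thus as many of them as there are negative $e_n$. We now bound $\Theta$ from both sides.

For the lower bound we use the representation of the phase by the poles \cite{Hu}. We rederive it because the absolute branch is needed. By continuity we may assume $\Lambda^2\ne e_n$. Keep the first $m$ terms of Eq.~(\ref{Rf}), call their sum $\cR_m$, and multiply it by $0<\tau\le1$. The poles of this truncated problem are the $2m$ roots of
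\be
p(k)=\left[1-ik\tau\cR_m(k^2)\right]\prod_{n\le m}(e_n-k^2),
\ee
and its phase $\Theta_m$ obeys
\be
e^{2i\Theta_m(k)}=\frac{p(-k)}{p(k)}=\prod_{j=1}^{2m}\frac{k_j+k}{k_j-k}.
\label{product}
\ee
Hence $\Theta_m(\Lambda)-\sum_j\theta(k_j;\Lambda)$ is a multiple of $\pi$. It is continuous in $\tau$, because $p$ has no real root other than possibly $k=0$.

As $\tau\to0$, $\Theta_m$ tends to $\pi$ times the number of retained levels below $\Lambda^2$, and the roots tend to $\pm\sqrt{e_n}$. For $e_n<\Lambda^2$ such a pair contributes $\pi$. For $e_n>\Lambda^2$ it approaches the real axis from below and contributes zero. The multiple therefore vanishes:
\be
\Theta_m(\Lambda)=\sum_{j=1}^{2m}\theta(k_j;\Lambda).
\ee
Now set $\tau=1$ and let $m\to\infty$. Then $\Theta_m\to\Theta$ and, by Hurwitz's theorem, any finite set $J$ of poles of $t$ is a limit of roots of $p$. All other roots contribute positive angles, so
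\be
\sum_{j\in J}\theta(k_j;\Lambda)\le\Theta(\Lambda).
\label{lower}
\ee

For the upper bound, define angles in $(0,\pi)$ by
\be
\Theta_V=\arccot\frac{L_V(\Lambda^2)}\Lambda\le\Theta_0=\arccot\frac{L_0(\Lambda^2)}\Lambda.
\ee
Consider the problem (\ref{system}) with the boundary condition $u'(R)=L_V(\Lambda^2)u(R)$. Its form is
\be
a[\psi]-L_V(\Lambda^2)|u(R)|^2.
\ee
By Eq.~(\ref{var}), this is at least $\Lambda^2\|\psi\|^2$ on the subspace $c=0$, which has codimension $N$. By the min--max principle, at most $N$ eigenvalues lie below $\Lambda^2$. Among them are the decoupled levels below $\Lambda^2$, say $d$ in number. There is one more for every $E<\Lambda^2$ with $\varphi(E)=\Theta_V+l\pi$, $l=0,1,\ldots$ Consequently
\be
\Theta(\Lambda)\le\pi(N-d)+\Theta_V(\Lambda).
\label{upper}
\ee

Combining the two bounds, we arrive at the counting inequality
\be
\boxed{\;\sum_{j\in J}\theta(k_j;\Lambda)\le\pi N+\Theta_V(\Lambda)\le\pi N+\Theta_0(\Lambda).\;}
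\label{main}
\ee
It holds for every $0<\Lambda^2<\lambda$ and for {\em any} set of poles, whether bound, virtual, or resonant. Poles that have been overlooked cannot invalidate it. The bare masses and form factors do not enter.

The same truncation links pole positions to $Z$. Take the residue of Eq.~(\ref{product}) at a bound state $k=i\kappa$. The left-hand side, written as $(L+ik)/(L-ik)$, gives $-2i\kappa X_R$, and the singular factor on the right gives $-2i\kappa$. Poles with ${\rm Im}\,k_j\le0$ give factors of modulus at most one, and for large $m$ the truncation does not change the number of bound states. Therefore
\be
X_R\le\prod_{j\in J}\left|\frac{k_j+i\kappa}{k_j-i\kappa}\right|
\label{Xpoles}
\ee
for any set $J$ of other poles that includes all other bound states. Inserted into Eq.~(\ref{Zsimple}), this gives a lower limit on $Z$ for which no residue is needed.

\section{Size of the near-threshold region}
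\label{radius}

Suppose that $P$ poles lie in $|k|\le K$. We consider three cases.
\begin{itemize}
\item Case (i): $P=2N+2$, $N\ge1$.
\item Case (ii): $P=2$, $N=0$, $V_0\ge V_c$.
\item Case (iii): $P=2N+1$, $N\ge1$, $V_0<V_c$.
\end{itemize}
In each of them $(\pi N+\Theta_0)/P\ge\pi/4$. For $\Lambda>K$ we use Eqs.~(\ref{disc}) and (\ref{main}); for $\Lambda\le K$ the following bound is trivial. Thus
\be
K\ge K_*(P,N)\equiv\max_{0<\Lambda^2<\lambda}\Lambda\cot\frac{\pi N+\Theta_0(\Lambda)}P.
\label{Kstar}
\ee
The function on the right tends to zero as $\Lambda\to0$, has a nonpositive limit as $\Lambda^2\to\lambda$, and is positive somewhere. Its maximum is therefore attained at an interior point $\Lambda_*$.

For $V_0=V_c$, inserting $\Lambda=3/(2R)$, where $\Theta_0<3\pi/4$, gives
\be
K_*(2N+2,N)>\frac3{2R}\tan\frac\pi{8(N+1)}.
\label{explicit}
\ee
So, for any $V\ge-V_c$, two poles within $0.62/R$ require a quark state, and four within $0.29/R$ require two. For $R=1$~fm these radii are about $120$ and $57$~MeV. For $V_0=0$, inserting $\Lambda=\pi/(4R)$ gives $K_*(3,1)>0.21/R$.

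We now show that $K_*$ is optimal, by constructing Hamiltonians with $P$ poles arbitrarily close to $-iK_*$. The target is the $R$-function
\be
\cR_*(k^2)=k^{-1}\tan\left[P\arctan(k/K_*)\right],
\ee
for which
\be
1-ik\cR_*=\frac{2(K_*-ik)^P}{(K_*+ik)^P+(K_*-ik)^P}
\label{target}
\ee
has a $P$-fold zero at $-iK_*$. By Eq.~(\ref{Kstar}), the curves $P\arctan(\Lambda/K_*)$ and $\pi N+\Theta_0(\Lambda)$ touch at $\Lambda_*$. Hence $1/\cR_*$ and $L_0$ have the same value and the same slope at $E_*=\Lambda_*^2$.

We first represent the target by a matrix. If $P$ is odd, add $\arctan(k/T)$ to the phase $P\arctan(k/K_*)$, with $T$ large; if $P$ is even, add nothing. The phase then increases from $0$ to $(N+1)\pi$, and the corresponding rational $R$-function is
\be
\cR_T(E)=\sum_{n=1}^{N+1}\frac{b_n^2}{\omega_n-E},\qquad\omega_n>0.
\ee
Put $D={\rm diag}(\omega_n)$, and let $L_T$ and $I_T$ be the values of $L$ and $I$ for $\cR_T$ at $E_*$. The unit vector $\xi_0$ along $L_Tb_n/(\omega_n-E_*)$, understood as a limit if $E_*=\omega_n$, satisfies
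\be
b\cdot\xi_0=I_T^{-1/2},\qquad\langle\xi_0,D\xi_0\rangle=E_*+L_T/I_T.
\ee
Let $u_0$ be the normalised square-well solution at the energy $E_T$ where $-dL_0/dE=I_T$. It has $u_0(R)=I_T^{-1/2}$ and $h_0[u_0]=E_T+L_0(E_T)/I_T$. Because the curves touch, the mismatch
\be
\zeta=\langle\xi_0,D\xi_0\rangle-h_0[u_0]
\ee
vanishes for even $P$ and tends to zero as $T\to\infty$ for odd $P$.

Next we embed the matrix problem in the physical space. Complete $\xi_0$ to a real orthonormal basis $\xi_0,\ldots,\xi_N$ and put $\alpha_i=b\cdot\xi_i$ for $i\ge1$. Choose a smooth function $v$ with
\be
\begin{gathered}
v(0)=0,\quad v(R)=1,\quad\langle u_0,v\rangle=0,\\
\|v\|^2\sum\nolimits_{i}\alpha_i^2\le\tfrac12 .
\end{gathered}
\ee
A narrow spike at $R$ with a small interior correction will do. Choose $c_i\in\mathbb{C}^N$ with the positive definite Gram matrix $\delta_{ij}-\alpha_i\alpha_j\|v\|^2$, and set $u_i=\alpha_iv$. The states $\chi_0=(0,u_0)$ and $\chi_i=(c_i,u_i)$ are orthonormal and have the boundary values $b\cdot\xi_i$. Define
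\be
\begin{aligned}
B&=\sum_{i,j=0}^N|\chi_i\rangle\left(\langle\xi_i,D\xi_j\rangle-h_0[u_i,u_j]\right)\langle\chi_j|,\\
a_s[\psi]&=h_0[u]+\langle\psi,(B+sQ)\psi\rangle,
\end{aligned}
\ee
where $Q$ projects on the orthogonal complement of the $\chi_i$. The blocks of the bounded operator $B+sQ$ define $H_q$, $F$, and $V+V_0$. On the span of the $\chi_i$, the form $a_s$ coincides with that of $D$.

To check the depth of $V$, take $\psi=(0,\rho u_0+u_\perp)$ with $u_\perp$ orthogonal to $u_0$. Then $\|Q\psi\|^2\ge\|u_\perp\|^2/2$ and, for $s>2\|B\|$,
\be
\begin{aligned}
\langle\psi,(B+sQ)\psi\rangle\ge{}&-|\zeta||\rho|^2-2\|B\||\rho|\|u_\perp\|\\
&+(s/2-\|B\|)\|u_\perp\|^2\ge-\varepsilon|\rho|^2,
\end{aligned}
\ee
with $\varepsilon=|\zeta|+\|B\|^2/(s/2-\|B\|)$. Thus $a_s+\varepsilon$ obeys $V\ge-V_0$. Its $R$-function is $\cR_s(E-\varepsilon)$, where $\cR_s$ belongs to $a_s$.

Finally, let $s\to\infty$. A sequence of states with bounded norm and bounded $a_s$ has bounded $\|u'\|$ and $Q\psi\to0$. A subsequence therefore converges, uniformly in $r$, to a vector in the span of the $\chi_i$. The energy of this vector does not exceed the lower limit of $a_s$, by lower semicontinuity of $\|u'\|$. Applied to the ground states, this shows that the lowest level of $a_s$ tends to $\min\omega_n>0$. Applied to the maximisers in
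\be
\cR_s(E)=\max_\psi\left(2\,{\rm Re}\,u(R)-a_s[\psi]+E\|\psi\|^2\right),
\ee
it shows that $\cR_s(E)$ decreases to $\cR_T(E)$ for $E<0$. For ${\rm Re}\,E<0$ and large $s$ we have $|\cR_s(E)|\le\cR_s({\rm Re}\,E)$. By Vitali's theorem the convergence is then uniform near $E=-K_*^2$.

Taking first $s$ and then $T$ to infinity, we have $\varepsilon\to0$ and recover $\cR_*$. By Eq.~(\ref{target}) and Hurwitz's theorem, $P$ poles converge to $-iK_*$. Hence $K_*(P,N)$ is exactly the infimum of the modulus of the $P$-th nearest pole over the class (\ref{class}).

Two limits follow. First, $K_*\le\sqrt\lambda\to0$ as $V_0\to4V_c$. For deeper potentials $2N+2$ poles can thus come arbitrarily close to the threshold, and the restriction (\ref{class}) cannot be relaxed. Second, in Case (iii) the inequality $\tan(\alpha/P)\le(\tan\alpha)/P$, valid for $0\le\alpha<\pi/2$, gives $K_*\le L_0(0)/P$. This vanishes as $V_0\to V_c$. So $2N+1$ poles can come arbitrarily close to the threshold if and only if $V_0\ge V_c$.

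\section{The potential pole and the $t$-matrix zeros}
\label{interplay}

We turn to the case in which the count is saturated. Let $N\ge1$, and let $P=2N+1$ poles lie in $|k|\le K$, with
\be
y\equiv PK\le\beta/15.
\label{small}
\ee
For $V_0\le V_c$ this reads $PKR\le1/10$. The constants in this section are not optimised.

From Eq.~(\ref{beta}),
\be
\pi-\Theta_0(\Lambda_0)\ge\arctan\frac\beta{\Lambda_0}\ge\frac{\pi\beta}{4\Lambda_0}.
\label{gap}
\ee
At $\Lambda=\Lambda_0$ the $P$ poles contribute at least $\pi N+\pi/2-y/\Lambda_0$. A further bound state would add more than $\pi/2$ in Eq.~(\ref{lower}), and a decoupled level below $\Lambda_0^2$ would subtract $\pi$ in Eq.~(\ref{upper}). Either would imply $y\ge\pi\beta/4$, contrary to Eq.~(\ref{small}). The full Hamiltonian thus has no level below $-K^2$. By the variational principle, neither has the direct interaction alone.

A pole of the direct interaction at $k=i\gamma_V$ is a root of $L_V(-\gamma_V^2)+\gamma_V$. If $L_V(0)\le0$, there is a root $\gamma_V\ge0$, and we have just shown that $\gamma_V\le K$. If $L_V(0)>0$, we use Eqs.~(\ref{disc}) and (\ref{lower}) at $\Lambda=y$:
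\be
\Theta(y)\ge\pi N+\frac\pi2-1.
\label{Thetay}
\ee
By Eq.~(\ref{upper}), $L_V(y^2)\le y\tan1<1.56\,y$. Concavity of $L_V$, together with $L_V(\Lambda_0^2)\ge-\Lambda_0^2/\beta$, then gives
\be
L_V(-4y^2)<1.56\,y+5y^2\,\frac{1.56\,y+\Lambda_0^2/\beta}{\Lambda_0^2-y^2}<2y,
\ee
because the fraction is less than $1.11/\beta$. There is therefore a root between $-2y$ and $0$. In both cases the direct interaction has a pole with
\be
-2PK<\gamma_V\le K.
\label{gammaV}
\ee

To find the zeros, keep $\Lambda=y$ and let $\varphi_f(E)\in(0,\pi)$ be defined by $y\cot\varphi_f=k\cot kR$ for $E\le y^2$. The $t$-matrix vanishes whenever $\varphi-\varphi_f$ is a multiple of $\pi$. Since there is no bound state below $-K^2$, Eq.~(\ref{bs}) gives $\varphi(-K^2)<\pi$. At $E=y^2$ we have $\varphi_f=yR<\pi/15<\pi/2-1$, so $\varphi-\varphi_f>\pi N$ by Eq.~(\ref{Thetay}). The difference thus passes through $\pi,2\pi,\ldots,N\pi$, and $t$ has at least $N$ distinct real zeros in
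\be
-K^2<E<P^2K^2.
\label{zeros}
\ee

For $N=1$ the parameters of Ref.~\cite{BHKKN} acquire an exact meaning, even without Eq.~(\ref{small}). Take any three poles, symmetric as a set under $k\to-k^*$, and define, as in that work,
\be
\begin{gathered}
\gamma=-i(k_1+k_2+k_3),\qquad\gamma E_f=ik_1k_2k_3,\\
E_C=-(k_1k_2+k_1k_3+k_2k_3).
\end{gathered}
\ee
Then $\prod_j(k-k_j)=k(E-E_C)-i\gamma(E-E_f)$, so $\Lambda\cot\sum_j\theta(k_j;\Lambda)$ equals the function (\ref{LB}) at $E=\Lambda^2$. The sum of the angles tends to $3\pi/2$ as $\Lambda\to\infty$. It therefore stays between $\pi$ and $2\pi$ for $\Lambda^2>E_C$, and Eq.~(\ref{main}) becomes
\be
L_V(E)\le-\gamma\,\frac{E-E_f}{E-E_C},\quad\max(0,E_C)<E<\lambda.
\label{N1}
\ee
The zero-range amplitude built from the true poles thus sets a rigorous lower limit on the attraction between the mesons.

It remains to ask what a zero implies by itself. Let $N=0$, and let there be a pole with $|k|\le\beta/15$. By Eqs.~(\ref{main}) and (\ref{gap}) there cannot be two such poles, so it is imaginary. Hence $L_V(0)\le\beta/15$. For real $|E|\le\beta^2/10$, monotonicity and concavity give
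\be
L_V(E)\le\frac\beta{15}+\frac{\beta^2}{10}\,\frac{16}{15\beta}<\frac{0.55}R.
\ee
In the same interval $ER^2<1$, so $k\cot kR>(\cot1)/R>0.64/R$. Thus $t$ has no zero there.

Our findings on the pole structure are the following.
\begin{enumerate}
\item The disc $|k|<K_*(2N+2,N)$ contains at most $2N+1$ poles. If $N\ge1$ and $V_0<V_c$, the disc $|k|<K_*(2N+1,N)$ contains at most $2N$. In Cases (i)--(iii) these radii are optimal.
\item If $2N+1$ poles satisfy Eq.~(\ref{small}), the direct interaction has a shallow pole (\ref{gammaV}), and $t$ has at least $N$ zeros in the interval (\ref{zeros}).
\item One pole with $|k|\le\beta/15$ and one real zero with $|E|\le\beta^2/10$ require a quark state. They do not require a potential pole, as the example of Ref.~\cite{KO} shows.
\end{enumerate}

\section{Production reactions}

It was found in Ref.~\cite{BHKKN} that interference between quark and meson sources can hide the zero of $t$ in a line shape. The counting inequality is not affected by this.

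Let $\sigma$ be any energy-independent source, with arbitrary quark components and a meson component supported in $r<R$. In this region the scattering state equals $\psi_E\,e^{-ikR}/(L-ik)$, so the production rate is
\be
\frac1k\frac{dBr}{dE}={\rm const}\times\frac{\langle\sigma,\psi_E\rangle\langle\psi_{E^*},\sigma\rangle}{L^2(E)+E}.
\label{rate}
\ee
The right-hand side is meromorphic in $E$. The poles of $\psi_E$ are those of $L$ and cancel against the denominator. Every pole $E_j$ of Eq.~(\ref{rate}) is therefore a pole of $t$ at one of the momenta $\pm\sqrt{E_j}$.

For nonreal $E_j$ this is the momentum in the lower half-plane. For $E_j<0$ it may be a bound or a virtual state, but the virtual state has the smaller angle (\ref{theta}). So Eq.~(\ref{main}) holds for the distinct poles of a line shape if all of them are placed at ${\rm Im}\,k\le0$. A source may suppress some poles, which only weakens the bound, and distinct poles seen in different reactions may be combined.

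In particular, for $N=1$, three poles of a line shape that obey Eq.~(\ref{small}) imply both a potential pole and a zero in scattering, even if the line shape shows no dip. In practice the poles must still be obtained from a fit.

\section{Implications for lattice QCD}

Finite-volume spectra give the phase shift at real energies \cite{Luscher}, and here no continuation to the poles is needed. By Eqs.~(\ref{phi}) and (\ref{bs}), our branch has $\delta(0)=\pi n_B$, where $n_B$ is the number of bound-state poles, provided no pole lies exactly at threshold. With $\delta_0=\Theta_0-\Lambda R$ the phase shift of the square well, Eq.~(\ref{upper}) gives
\be
N\ge\frac{\delta(\Lambda)-\delta_0(\Lambda)}\pi,\qquad0<\Lambda^2<\lambda.
\ee
This is a one-sided, finite-energy version of Levinson's theorem with bare states \cite{VAA,LiWu22}. The phase shift and its slope at one energy also determine the allowed interval (\ref{wbound}) of the spectral density. This applies equally to resonances and virtual states.

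\section{Conclusions}

We have derived an exact inequality, Eq.~(\ref{main}), between the poles of the $t$-matrix and the number of bare quark states. It turns pole counting into a rigorous statement with the optimal radius (\ref{Kstar}). When $2N+1$ poles lie well inside this radius, quark and meson dynamics must both be present, and at least $N$ zeros appear. The three-pole scenario of Ref.~\cite{BHKKN} is thereby extended to finite range, arbitrary form factors, and any number of bare states.

The number and the weight of the quark states have a different status. The bound on the number needs no information on their masses. The weight lies in the exact interval (\ref{Zexact}), and has a positive lower limit only if the bare masses are bounded from above.

The results concern one elastic nonrelativistic $S$-wave channel and forces that vanish beyond $R$. Exchange tails with their left-hand cuts, inelasticity, and further nearby thresholds are not covered. They would have to be included before a quantitative application to the $X(3872)$ or the $T_{cc}^+$. The Hamiltonians that approach $K_*$ are nonlocal, so for local potentials the bound holds but need not be optimal.

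\end{document}
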